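# Complementary pairs in Kasparov categories: automatic compatibility with sums, and a proper Dirac morphism for every groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer proved that a homological ideal yields a complementary pair of subcategories if it has enough projectives and is compatible with countable direct sums. We show that the second hypothesis is redundant in the Kasparov category of any locally compact group or regular locally compact quantum group. The criterion thereby becomes necessary and sufficient. We also extend its main application, the complementary pair behind the Baum–Connes assembly map, to all locally compact Hausdorff groupoids with Haar system. Our Dirac morphism has a proper source, which answers a question of Meyer and Nest about groups.

## 1. Known results and new results

Objects of Kasparov categories are separable and trivially graded. Spaces, groups and groupoids are second countable, locally compact and Hausdorff. Groupoids have a Haar system, and quantum groups have separable $L^2$-space.

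Let $\mathfrak I$ be a homological ideal in a triangulated category with countable sums. We use the terminology of [M].

- $\mathfrak P_{\mathfrak I}$ is the class of *projective* objects, those $P$ with $\mathfrak I(P,-)=0$. It generates the localising subcategory $\langle\mathfrak P_{\mathfrak I}\rangle$.
- $\mathfrak N_{\mathfrak I}$ is the class of objects $N$ with $\mathrm{id}_N\in\mathfrak I$.
- $\mathfrak I$ has *enough projectives* if each $A$ lies in an exact triangle $P\to A\xrightarrow{u}A'\to P[1]$ with $P$ projective and $u\in\mathfrak I$.
- $\mathfrak I$ is *compatible with sums* if countable sums of morphisms in $\mathfrak I$ lie in $\mathfrak I$.
- Thick subcategories $(\mathfrak L,\mathfrak N)$ are *complementary* if $\mathrm{Hom}(\mathfrak L,\mathfrak N)=0$ and each $A$ lies in an exact triangle $LA\to A\to NA\to LA[1]$ with $LA\in\mathfrak L$ and $NA\in\mathfrak N$.

### What was known

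**Meyer's theorem** ([M, Theorem 3.16]; 3.21 in the arXiv version). *If $\mathfrak I$ has enough projectives and is compatible with sums, then $(\langle\mathfrak P_{\mathfrak I}\rangle,\mathfrak N_{\mathfrak I})$ is complementary.*

Meyer used this to construct the assembly map for locally compact groups and torsion-free discrete quantum groups. Later applications keep both hypotheses. Arano and Skalski [AS] treat all discrete quantum groups, and Bönicke and Proietti [BP] treat étale groupoids.

Transformation groupoids were treated by Meyer and Nest [MN]. For general groupoids, Emerson and Meyer [EM] obtain the complementary pair *assuming* that the universal proper space has a Kasparov dual. Meyer and Nest [MN, §7] ask whether the source of the Dirac morphism of a group can always be chosen proper. This property is still a hypothesis in [BP].

### What is new

**Theorem A.** *Let $G$ be a locally compact group or a regular locally compact quantum group.*

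1. *Every homological ideal $\mathfrak I$ in $KK^G$ with enough projectives is compatible with sums. Hence $(\langle\mathfrak P_{\mathfrak I}\rangle,\mathfrak N_{\mathfrak I})$ is complementary.*
2. *Every complementary pair in $KK^G$ is of this form.*
3. *For every complementary pair $(\mathfrak L,\mathfrak N)$ in $KK^G$, the subcategory $\mathfrak N$ is closed under countable sums, and the functors $L$ and $N$ preserve them.*

Thus in $KK^G$ the compatibility hypothesis on $\mathfrak I$ also disappears from Meyer's description of cellular objects and from his convergence theorem for the ABC spectral sequence.

Now let $G$ be a groupoid with unit space $Z$. Write $\mathbf 1=C_0(Z)$, and write $\otimes$ for the maximal tensor product over $Z$. A $G$-space $X$ gives a pull-back functor $p_X^*:KK^G\to KK^{G\ltimes X}$. A $G$-algebra is *proper* if it is a $G\ltimes X$-algebra for some proper $X$. Put

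$$\mathcal P=\{A: A\text{ is }KK^G\text{-equivalent to a proper algebra}\},$$
$$\mathcal N=\{A: p_X^*A\cong0\text{ for all proper }X\}.$$

**Theorem B.** *Let $G$ be any groupoid as above.*

1. *There are a proper nuclear $G$-algebra $P$ and $D\in KK^G(P,\mathbf 1)$ such that $p_X^*D$ is invertible for every proper $G$-space $X$.*
2. *$(\mathcal P,\mathcal N)$ is a complementary pair of localising subcategories, with $LA=P\otimes A$.*
3. *For the universal proper space $\mathcal EG$ there are natural isomorphisms*
$$KK^G(P\otimes A,B)\cong KK^{G\ltimes\mathcal EG}(p_{\mathcal EG}^*A,\,p_{\mathcal EG}^*B).$$

For a group, compactly induced algebras are proper. Conversely, proper algebras lie in the localising subcategory $\langle\mathcal{CI}\rangle$ that they generate [MN, §7]. So $\langle\mathcal{CI}\rangle=\mathcal P$, and Theorem B extends the complementary pair of [M, Theorem 7.3]. It also shows that *every object of $\langle\mathcal{CI}\rangle$ is equivalent to a proper algebra*, answering the question of Meyer and Nest.

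The proofs of the two theorems are independent.

## 2. Proof of Theorem A

Let $B_{\mathbb K}=\mathbb K(L^2(G)^\infty\otimes B)$, which is naturally $KK^G$-equivalent to $B$. We use the equivariant Cuntz picture ([M0, Theorem 6.5] for groups, [NV, Theorem 4.3] for quantum groups).

**(CP)** Every $G$-algebra $A_0$ is $KK^G$-equivalent to an algebra $A$, namely $q((A_0)_{\mathbb K})$, with the following property. For every $B$, the natural map from homotopy classes of equivariant $*$-homomorphisms $A\to B_{\mathbb K}$ to $KK^G(A,B_{\mathbb K})$ is bijective.

The key step is an automatic continuity argument in the tradition of Banach and Steinhaus.

**Proposition 2.1.** *If $f\in KK^G(B,B')$ induces zero on $KK^G(A,-)$, then so does $\bigoplus_{\mathbb N}f$.*

*Proof.* Replacing objects by equivalent ones, we may assume that $A$ has the property in (CP) and that $f$ is an equivariant $*$-homomorphism. A class in $KK^G(A,\bigoplus_{\mathbb N}B)$ is then given by equivariant $*$-homomorphisms $\varphi_n:A\to B_{\mathbb K}$ with $\|\varphi_n(a)\|\to0$ for all $a$. Put $\psi_n=f_{\mathbb K}\varphi_n$. We must show that $\psi=(\psi_n):A\to\bigoplus_{\mathbb N}B'_{\mathbb K}$ vanishes in $KK^G$.

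Let $E=B'_{\mathbb K}\otimes\mathbb K(\ell^2)=(B'\otimes\mathbb K(\ell^2))_{\mathbb K}$. For $\omega\subseteq\mathbb N$ define
$$\psi_\omega=\sum_{n\in\omega}\psi_n\otimes e_{nn}:A\to E.$$
This map factors through $f_{\mathbb K}\otimes\mathrm{id}$, so it vanishes in $KK^G$. By (CP) it is equivariantly null-homotopic.

Let $\mathcal H$ be the space of equivariant $*$-homomorphisms $A\to C_0((0,1],E)$, with the metric $d(h,h')=\sum_k2^{-k}\|h(a_k)-h'(a_k)\|$. Here $(a_k)$ is dense in the unit ball of $A$. This is a Polish space. The map $\omega\mapsto\psi_\omega(a)$ is norm continuous on the Cantor space $2^{\mathbb N}$. Hence
$$\{(\omega,h):\mathrm{ev}_1\circ h=\psi_\omega\}\subseteq2^{\mathbb N}\times\mathcal H$$
is closed, and it projects onto $2^{\mathbb N}$.

The Jankov–von Neumann theorem gives a universally measurable section $\omega\mapsto h_\omega$ [Ke, 18.1, 21.10]. By Lusin's theorem, it is continuous on a compact set $K$ of Haar measure greater than $1/2$. It is therefore uniformly continuous on $K$.

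Changing the $n$-th coordinate preserves Haar measure. So for each $n$ there is $\omega_n$ with $n\notin\omega_n$ such that both $\omega_n$ and $\omega_n\cup\{n\}$ lie in $K$. Put $h_n^+=h_{\omega_n\cup\{n\}}$ and $h_n^-=h_{\omega_n}$. Uniform continuity gives
$$\|h_n^+(a)-h_n^-(a)\|\to0\qquad(a\in A).$$

Thus $((h_n^+)_n,(h_n^-)_n)$ is an equivariant quasi-homomorphism from $A$ to the contractible algebra $\bigoplus_nC_0((0,1],E)$. Evaluating at $1$, we find that the quasi-homomorphism
$$\big((\psi_{\omega_n}+\psi_n\otimes e_{nn})_n,\ (\psi_{\omega_n})_n\big)$$
has class zero in $KK^G(A,\bigoplus_nE)$.

The invariant projection $(1\otimes e_{nn})_n$ splits this into a degenerate summand and the homomorphism $(\psi_n\otimes e_{nn})_n$. The latter is $\psi$ followed by a sum of corner embeddings, and that sum is a $KK^G$-equivalence. So $[\psi]=0$. ∎

*Proof of Theorem A.* (1) In a triangle $P\to B\xrightarrow{u}B'\to P[1]$ with $P$ projective and $u\in\mathfrak I$, every morphism out of $B$ that vanishes on $P$ factors through $u$. This has two consequences. Every morphism in $\mathfrak I$ with source $B$ factors through $u$. Also, a morphism lies in $\mathfrak I$ if and only if it induces zero on $KK^G(Q,-)$ for all projective $Q$. Proposition 2.1 therefore gives $\bigoplus_{\mathbb N}u\in\mathfrak I$.

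Given $f_n\in\mathfrak I(B_n,B_n')$, apply this to $B=\bigoplus B_n$, with inclusions $i_n$ and projections $\mathrm{pr}_n$. We get $f_n\mathrm{pr}_n=g_nu$ for some $g_n$, and hence $f_n=g_nui_n$. So
$$\textstyle\bigoplus f_n=(\bigoplus g_n)\circ(\bigoplus u)\circ(\bigoplus i_n)\in\mathfrak I.$$
Meyer's theorem now applies.

(2) For a complementary pair, $L$ is an exact functor, so $\mathfrak I=\ker L$ is a homological ideal. Objects of $\mathfrak L$ are projective and $A\to NA$ lies in $\mathfrak I$. Hence $\mathfrak I$ has enough projectives, $\mathfrak P_{\mathfrak I}=\mathfrak L$ and $\mathfrak N_{\mathfrak I}=\mathfrak N$.

(3) By (1) and (2), both $\mathfrak L$ and $\mathfrak N$ are closed under countable sums. The sum of the triangles $LA_n\to A_n\to NA_n$ is therefore the corresponding triangle for $\bigoplus A_n$. ∎

**Remark 2.2.** The remaining hypothesis cannot be dropped. Let $U$ be the universal UHF algebra and let $\mathfrak I=\ker KK_*(U,-)$. By the universal coefficient theorem, $\mathfrak N_{\mathfrak I}$ contains the Cuntz algebras $\mathcal O_{2^n+1}$ but not their sum, because $\mathrm{Ext}(\mathbb Q,\bigoplus\mathbb Z/2^n)\ne0$. By (3), there is no complementary pair $(\mathfrak L,\mathfrak N_{\mathfrak I})$.

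In the derived category of all abelian groups, the analogous ideal $\ker\mathrm{Hom}_*(\mathbb Q,-)$ does have enough projectives. So Theorem A does not extend to arbitrary triangulated categories.

## 3. Groupoid preliminaries and a lifting lemma

From now on $G$ is a groupoid, with source and range maps $s,r$ and Haar system written $dg$. A *nuclear field* is a nuclear $C_0(Z)$-algebra that is a continuous field over $Z$. We use the following standard facts.

**(K1)** $KK^G$ is triangulated and has countable sums. Mapping cone sequences give exact triangles, as do extensions with an equivariant completely positive contractive (c.p.c.) section. Equivariant Morita equivalences are invertible. See [LG] and [BP, §1].

**(K2)** $KK^G$ is symmetric monoidal under $\otimes$. The functor $p_X^*$ is exact and monoidal, and preserves sums. For a $G\ltimes X$-algebra $Q$, the class $Q\otimes f$ is obtained from $Q\otimes_Xp_X^*f$ by forgetting $X$. The groups $KK^{G\ltimes X}(p_X^*A,p_X^*B)$ are $G$-homotopy invariant in $X$. See [LG], [EM, §3] and [BP, §1].

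**(K3)** A universal proper $G$-space exists. Every proper $G$-space $X$ has a cut-off function $\nu\ge0$. This means that $\nu$ is continuous, $\int\nu(g^{-1}x)\,dg=1$ for all $x$, and $\operatorname{supp}\nu\cap GK$ is compact for compact $K$. See [T1, §6].

**(K4)** A surjection of separable $C_0(Z)$-algebras onto a nuclear field has a $C_0(Z)$-linear c.p.c. section [Ba]. This also follows from [Bl, Theorem 3.2] and the Choi–Effros theorem.

If $G$ itself is proper, averaging with a cut-off function on $Z$ makes the section in (K4) equivariant. If only the quotient algebra is proper, the average may be unbounded. The next lemma gets around this. For groups, compare the half-exactness results of [KS].

**Lemma 3.1.** *Let $Y$ be a proper $G$-space. Let $I$ be a $G\ltimes Y$-algebra that contains $C_0(Y)$ and is a nuclear field over $Z$. Let $0\to J\to E\xrightarrow{q}I\to0$ be an extension of $G$-algebras with $J\cong0$ in $KK^G$. Then $q$ has a right inverse in $KK^G$.*

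*Proof.* Choose a section $\sigma_0$ by (K4) and a cut-off function $\nu$ on $Y$. For $a\in I_c=C_c(Y)I$ put
$$\sigma(a)_z=\int_{G^z}g\cdot\sigma_0\big(\nu\cdot g^{-1}a_z\big)\,dg.$$
By properness, the integrand is a compactly supported section of $r^*E$. The map $\sigma:I_c\to E$ is completely positive, $C_0(Z)$-linear and equivariant, and $q\sigma=\mathrm{id}$. It is bounded on the elements supported in any fixed compact subset of $Y$.

Let $\mathcal E$ be the Hilbert $E$-module obtained by separating and completing $I_c\odot E$ for the inner product
$$\langle a\otimes e,a'\otimes e'\rangle=e^*\sigma(a^*a')e'.$$
The local boundedness of $\sigma$ shows that $\mathcal E$ is countably generated and that the diagonal $G$-action is continuous. Left multiplication gives a nondegenerate equivariant representation $\pi$ of $I$.

The map $\rho(a\otimes e)=aq(e)$ identifies $\mathcal E/\mathcal EJ$ with $I$. It induces $\rho_*:\mathcal L(\mathcal E)\to M(I)$ with $\rho_*\pi=\mathrm{id}$, and an exact sequence
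$$0\to\mathbb K(\mathcal EJ)\to\mathbb K(\mathcal E)\xrightarrow{\rho_*}I\to0.$$

Choose a locally finite family of real functions $f_i\in C_c(Y)$ with $\sum f_i^2=1$. Choose positive contractions $k_i\in\mathbb K(\mathcal E)$ such that $\rho_*(k_i)$ lies in $C_c(Y)$ and equals $1$ on $\operatorname{supp}f_i$. The sum
$$T=\sum_i\pi(f_i)k_i\pi(f_i)$$
converges strictly to a positive contraction with $\rho_*(T)=1$. Moreover, $\pi(a)T$ is compact for all $a\in I$, since it is a finite sum of compact operators for $a\in I_c$.

The mapping cone $C_q=\{(e,f)\in E\oplus C_0([0,1),I):f(0)=q(e)\}$ contains the ideals $J$ and $SI=C_0((0,1),I)$. Consider the Hilbert $C_q$-module
$$\mathcal M=\{(v,f)\in\mathcal E\oplus C_0([0,1),I):f(0)=\rho(v)\}.$$
Its compact operators are the pairs $(k,f)\in\mathbb K(\mathcal E)\oplus C_0([0,1),I)$ with $f(0)=\rho_*(k)$. Let $I$ act diagonally, let $\tau$ be the coordinate on $[0,1)$, and put
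$$F_0=(2T-1,\ 1),\qquad F_1=(-1,\ 2\tau-1).$$
The operator $F_1$ defines an odd equivariant Kasparov cycle. For $a\in I$, the operator $a(F_0-F_1)=(2\pi(a)T,(2-2\tau)a)$ is compact. So $F_0$ defines a cycle too, with the same class $x\in KK_1^G(I,C_q)$.

Suppose that the defects $[F,a]$, $a(F^2-1)$ and $a(gF-F)$ of a cycle on $\mathcal M$ are compact on $\mathcal MB_0$, for an invariant ideal $B_0$. Then its class comes from the restricted cycle over $B_0$. The homotopy is the module $\{v\in C([0,1],\mathcal M):v(1)\in\mathcal MB_0\}$.

The defects of $F_0$ have zero second component. So $x$ comes from $KK^G_1(I,J)=0$. The defects of $F_1$ have zero first component, and its restriction over $SI$ is the invertible Bott class $(SI,2\tau-1)$. Hence the inclusion $SI\to C_q$ vanishes in $KK^G$. The exact triangle $SI\to C_q\to E\to I$ then shows that $q$ has a right inverse. ∎

### Asymptotic morphisms

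For $G$-algebras $A,B$, consider a $C_0(Z)$-linear $*$-homomorphism $\alpha:A\to C_b([1,\infty),B)/C_0([1,\infty),B)$. Put
$$E_\alpha=\{(a,b)\in A\oplus C_b([1,\infty),B):\alpha(a)=[b]\}.$$
The projection $q:E_\alpha\to A$ has the contractible kernel $C_0([1,\infty),B)$. Pull-back along a map $f:X\to Z$ is exact. So $f^*E_\alpha$ embeds in $f^*A\oplus C_b([1,\infty),f^*B)$, and this defines $f^*\alpha$.

We call $\alpha$ an *equivariant asymptotic morphism* if the actions on $A$ and $B$ carry $s^*E_\alpha$ into $r^*E_\alpha$. By inversion they then carry it onto $r^*E_\alpha$, so $E_\alpha$ is a $G$-algebra.

If $G$ is proper and $A$ is a nuclear field, then $q$ is invertible in $KK^G$, by (K1) and the averaged form of (K4). In that case we define
$$[\alpha]=[\mathrm{ev}_1]\circ[q]^{-1}\in KK^G(A,B).$$
Functoriality of $E_\alpha$ shows that this class is natural for equivariant $*$-homomorphisms in both variables. It is therefore homotopy invariant. It equals the usual class when $\alpha$ is a constant $*$-homomorphism.

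## 4. The algebra of a Hilbert module and its proper ideal

We use the algebra of Higson, Kasparov and Trout [HKT], which Tu [T2] extended to groupoids, with its grading ignored. Our description by Clifford generators is in the spirit of [GWY]. In [HK] and [T2], the whole algebra is made proper by a proper affine action, which need not exist. We instead use the *linear* regular representation and find a proper *ideal*.

### The construction

Let $H$ be a countably generated $G$-equivariant Hilbert $C_0(Z)$-module. Regard its fibres as real Hilbert spaces, with $(\xi,\eta)=\operatorname{Re}\langle\xi,\eta\rangle$. Let
$$Y(H)=\{y=(z,x,\ell):z\in Z,\ x\in H_z,\ |x|\le\ell<\infty\}.$$
Give it the topology generated by the functions $z$, $\ell$ and $(x,\xi(z))$ for $\xi\in H$. The Banach–Alaoglu argument shows that $(z,\ell):Y(H)\to Z\times[0,\infty)$ is a proper map. So $Y(H)$ is a second countable, locally compact $G$-space.

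Let $W_y\subseteq H_z\oplus\mathbb R$ be the real span of $H_z$ and the vector
$$C_y=\big(x,\sqrt{\ell^2-|x|^2}\big).$$
Let $\mathrm{Cl}(W_y)$ be its complex Clifford $C^*$-algebra, with self-adjoint generators satisfying $v^2=|v|^2$. Write $C$ and $e(\xi)$ for the sections $y\mapsto C_y$ and $y\mapsto\xi(z)$.

The norm of a Clifford polynomial in $n$ vectors depends continuously on their Gram matrix. To see this, realise the vectors as the columns of its square root in $\mathbb R^n$. So our sections generate a continuous field of unital $C^*$-algebras over $Y(H)$.

Let $\mathcal A(H)$ be its algebra of $C_0$-sections. It is a $G\ltimes Y(H)$-algebra containing $C_0(Y(H))$. It is nuclear because its fibres are AF. The construction commutes with pull-back, and $\mathcal A(0)=C_0(Z\times\mathbb R)$.

Through any point $(z_0,x_0,\ell_0)$ there is a continuous section
$$z\mapsto(z,\xi(z),\ell_0),\qquad\xi(z_0)=x_0,\quad\|\xi\|\le|x_0|.\tag{4.1}$$
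So $Y(H)\to Z$ is open, and $\mathcal A(H)$ is a nuclear field over $Z$.

The algebra $\mathcal A(H)$ is generated by the elements
$$a\,f(C)\,e(\xi_1)\cdots e(\xi_n),\qquad a\in C_0(Z),\ f\in C_0(\mathbb R),\ n\ge0.\tag{4.2}$$
Indeed, $C^2=\ell^2$ and $\{C,e(\xi)\}=2(x,\xi)$, where braces denote the anticommutator. By Stone–Weierstrass, the subalgebra generated by (4.2) contains $C_0(Y(H))$. It is also dense in each fibre.

Let $V:H\to H'$ be an equivariant isometry and $\zeta$ an invariant continuous section of $H'$. They define a proper map
$$Y(H')\to Y(H),\qquad y'=(z,x',\ell')\mapsto y=\big(z,\ V_z^*(x'-\zeta),\ |C_{y'}-\zeta|\big).\tag{4.3}$$
They also define isometries $W_y\to W_{y'}$, by $\xi\mapsto V\xi$ and $C_y\mapsto C_{y'}-\zeta$. Together these give an equivariant $*$-homomorphism $(V,\zeta)_*:\mathcal A(H)\to\mathcal A(H')$. Strongly continuous paths of pairs $(V,\zeta)$ give homotopies.

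**Lemma 4.1.** *Let $M$ be a $C^*$-algebra with a central $*$-homomorphism $C_0(Z)\to M$. Let $\gamma:C_0(\mathbb R)\to M$ be a $*$-homomorphism, and let $\hat e:H\to M_{\rm sa}$ be real-linear with $\hat e(\xi)^2=\langle\xi,\xi\rangle$. Put*
$$R=\gamma\Big(\frac1{1+u^2}\Big),\qquad S=\gamma\Big(\frac u{1+u^2}\Big).$$
*Suppose that $R$ and all $\{S,\hat e(\xi)\}$ commute with all $\hat e(\eta)$. Then sending (4.2) to $a\,\gamma(f)\,\hat e(\xi_1)\cdots\hat e(\xi_n)$ defines a $*$-homomorphism $\mathcal A(H)\to M$.*

*Proof.* We may assume that the given elements generate $M$. Then $R$ is central. So is $\{S,\hat e(\xi)\}$, because
$$[S,\{S,\hat e(\xi)\}]=[S^2,\hat e(\xi)]=[R-R^2,\hat e(\xi)]=0.$$
Take an irreducible representation of $M$. If it kills $R$ or $C_0(Z)$, it kills all the proposed images of (4.2).

Otherwise $C_0(Z)$ acts through a point $z$, the element $R$ is a positive scalar, and $\gamma(f)=f(S/R)$. The self-adjoint operators $S/R$ and $\hat e(\xi)$ have scalar anticommutators. These define a positive semidefinite form on $H_z\oplus\mathbb R$ that extends the inner product of $H_z$. Every such form is the Gram form of $H_z$ and $C_y$ for some $y$ over $z$. So the operators come from a representation of $\mathrm{Cl}(W_y)$.

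Hence a $*$-polynomial in the proposed images has norm at most that of the same polynomial in the elements (4.2). ∎

### The proper ideal

From now on fix $H=L^2(G)\otimes L^2[0,\infty)$, with fibres $L^2(G^z)\otimes L^2[0,\infty)$ and the left regular action. Put
$$Y_+=\{(z,x,\ell)\in Y(H):2|x|^2>\ell^2\},\qquad Y_-=Y(H)\setminus Y_+.$$
The set $Y_+$ is invariant, and it is open because $|x|$ is lower semicontinuous. Let $I=\mathcal A(H)|_{Y_+}$, with inclusion $j:I\to\mathcal A(H)$. The threshold is suggested by Kasparov and Skandalis's model of $\mathcal EG$ by measures of mass greater than $1/2$ [KS].

**Lemma 4.2.** *$G$ acts properly on $Y_+$.*

*Proof.* Suppose that $y_n=(z_n,x_n,\ell_n)\to(z,x,\ell)$ and $g_ny_n\to(z',x',\ell)$ in $Y_+$. Choose $\xi,\eta\in C_c(G,L^2[0,\infty))$ of norm at most $1$ in $H$, with
$$(x,\xi(z))>\ell/\sqrt2,\qquad(x',\eta(z'))>\ell/\sqrt2.$$
If $g_n$ lies outside the compact set $(\operatorname{supp}\eta)(\operatorname{supp}\xi)^{-1}$, then $\xi(z_n)\perp g_n^{-1}\eta(r(g_n))$. Bessel's inequality then gives
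$$\ell_n^2\ge|x_n|^2\ge(x_n,\xi(z_n))^2+(g_nx_n,\eta(r(g_n)))^2.$$
This fails for large $n$. So $(g_n)$ is eventually in a compact set. ∎

**Proposition 4.3.** *For every proper $G$-space $X$, the class $p_X^*j$ is invertible.*

*Proof.* A section (4.1) through a point of $Y_-$ stays in $Y_-$. So the quotient $\mathcal A(H)|_{Y_-}$ is a nuclear field. After pull-back to $X$, the extension therefore has an equivariant c.p.c. section. It suffices to show that $p_X^*(\mathcal A(H)|_{Y_-})$ is equivariantly contractible.

A cut-off function $\nu$ on $X$ gives an invariant section of $p_X^*H$ of constant norm $1$:
$$\xi_0(v)(g)=\nu(g^{-1}v)^{1/2}\,1_{[0,1]},\qquad v\in X.$$
Let $V_\tau$ be the right shift by $\tau$ on $L^2[0,\infty)$, so that $V_1^*\xi_0=0$. Follow the path $(V_\tau,0)$ for $0\le\tau\le1$, and then the path $(V_1,b\xi_0)$ for $0\le b<\infty$.

Along the first path, the map (4.3) fixes $\ell$ and does not increase $|x|$. So it preserves $Y_-$.

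Along the second path, it sends $(x,\ell)\in Y_-$ to $(V_1^*x,\tilde\ell)$, where
$$\tilde\ell^{\,2}=\ell^2-|x|^2+|x-b\xi_0|^2\ \ge\ |x|^2+|x-b\xi_0|^2\ \ge\ \max\{2|V_1^*x|^2,\ b^2/2\}.$$
So it again preserves $Y_-$, and $\tilde\ell\to\infty$ uniformly as $b\to\infty$.

We obtain a path of equivariant endomorphisms of the quotient. It starts at the identity and eventually kills each compactly supported section. This is the required contraction. ∎

## 5. The Dirac asymptotic morphism

We need infinite-dimensional Bott periodicity for our linear action, and we prove it in Fock space form. The weights $1+h/t$ are an idea of Higson and Kasparov [HK]. The final rotation argument goes back to Atiyah.

Let $\mathcal F=\mathrm{Sym}(H)\otimes\Lambda(H)=\bigoplus_n\mathcal F_n$, decomposed by total degree. Each $\mathcal F_n$ is a direct summand of $(H\oplus H)^{\otimes n}$. Let $\Pi$ be the projection onto $\mathcal F_0=C_0(Z)$, and let $\varepsilon$ be the parity operator of $\Lambda(H)$. Write $b^*(\xi)$ and $c^*(\xi)$ for the bosonic and fermionic creation operators, and put
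$$\phi(\xi)=b^*(\xi)+b(\xi),\qquad e_{\mathcal F}(\xi)=c^*(\xi)+c(\xi).$$

For self-adjoint $k\in\mathcal L(H)$, let $d\Gamma(k)$ be the even derivation induced by $\left(\begin{smallmatrix}k&0\\0&k\end{smallmatrix}\right)$ on $\mathcal F_1=H\oplus H$. Let $Q(k)$ be the odd derivation induced by $\left(\begin{smallmatrix}0&k\\k&0\end{smallmatrix}\right)$. Both preserve each $\mathcal F_n$ and are bounded and self-adjoint there. The canonical commutation and anticommutation relations give
$$Q(k)^2=d\Gamma(k^2),\qquad\{Q(k),e_{\mathcal F}(\xi)\}=\phi(k\xi),\qquad[Q(k),\phi(\xi)]=c^*(k\xi)-c(k\xi).\tag{5.1}$$
If $k$ is diagonal in a fibre, then $Q(k)=\sum k_i(b_i^*c_i+c_i^*b_i)$. This formula also defines a self-adjoint operator for unbounded diagonal $k$. In that case (5.1) holds on the algebraic Fock space over the span of the eigenvectors, which is a core.

### An almost invariant operator

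Fix a strictly positive contraction $\kappa\in\mathbb K(H)$. Fix compact sets $L_1\subseteq L_2\subseteq\cdots$ whose interiors cover $G$. We choose functions $f_i\in C_c((0,1],[0,1])$ such that $f_{i+1}=1$ on $\operatorname{supp}f_i\cup[1/i,1]$, and such that $u_i=f_i(\kappa)$ satisfies
$$\|gu_ig^{-1}-u_i\|\le2^{-i}\qquad(g\in L_i).$$
This is possible by the usual convexity argument. For an approximate unit $(v_n)$ of such functions of $\kappa$, and $\chi\in C_c(G)$, the bounded sequence $\chi(g)(gv_ng^{-1}-v_n)$ in $r^*\mathbb K(H)$ tends to zero strictly. It therefore tends to zero weakly, and convex combinations tend to zero in norm.

Put $h=\sum_i(1-u_i)$. This is a continuous function of $\kappa$ that tends to infinity at $0$. So in each fibre $h$ is diagonal, with eigenvalues of finite multiplicity tending to infinity.

Its truncations $h^{(m)}=\min(h,m)=\sum_{i\le m}(1-u_i)$ lie in $\mathcal L(H)$. For each compact $L\subseteq G$ there is a constant $M_L$ with
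$$\|gh^{(m)}g^{-1}-h^{(m)}\|\le M_L\qquad(g\in L,\ m\in\mathbb N).\tag{5.2}$$
Put $h_t=1+h/t$ for $t\ge1$.

### The Bott–Dirac operators

Let $H'$ be either $0$ or $H$, and put $\mathcal B(H')=\mathbb K(\mathcal F)\otimes\mathcal A(H')$. The corner embedding
$$\mathsf m:\mathcal A(H')\to\mathcal B(H'),\qquad a\mapsto\Pi\otimes a,$$
is a $KK^G$-equivalence.

Over each point $(z,x',\ell)\in Y(H')$, and for $\lambda>0$, define
$$\Delta_{t,\lambda}=\lambda Q(h_t)\otimes1+\varepsilon\otimes C.$$
The two summands anticommute, so $\Delta_{t,\lambda}^2=\lambda^2d\Gamma(h_t^2)+\ell^2$. For $\lambda=\infty$ we use the convention $f(\Delta_{t,\infty})=\Pi\otimes f(C)$.

**Lemma 5.1.** *Let $f\in C_0(\mathbb R)$ and $a\in C_0(Z)$.*

1. *$f(\Delta_{t,\lambda})$ is a multiplier of $\mathcal B(H')$, and $af(\Delta_{t,\lambda})\in\mathcal B(H')$.*
2. *It is norm continuous in $(t,\lambda)\in[1,\infty)\times(0,\infty]$.*
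3. *As $t\to\infty$, $\|g\cdot f(\Delta_{t,\lambda})-f(\Delta_{t,\lambda})\|\to0$, uniformly in $\lambda$ and for $g$ in compact sets.*

*Proof.* It suffices to treat $w=(\Delta_{t,\lambda}+i)^{-1}$. Assertions (1) and (3) are clear for $\lambda=\infty$. We use the following consequence of the resolvent identity: if $\|(\Delta-\Delta')\psi\|\le\delta\|\Delta\psi\|$ on a common core, then the resolvents at $-i$ differ by at most $\delta$.

(1) Define $w^{(m)}$ using $h^{(m)}$ in place of $h$. On each $\mathcal F_n$, the corresponding operator $\Delta$ is bounded and adjointable over compact subsets of $Y(H')$. So $w^{(m)}$ is a multiplier.

In a fibre, $w$ and $w^{(m)}$ agree on the Fock space over the spectral subspace $\{h\le m\}$. On its orthogonal complement, both have norm at most $t/(\lambda m)$. So $w^{(m)}\to w$ in norm, and $w$ is a multiplier.

The operator $K=|a|(1+\lambda^2d\Gamma(h_t^2))^{-1/2}$ is compact on $\mathcal F$. Indeed, on $\mathcal F_n$ with $n\ge1$ it is the restriction of $|a|$ times an element of $C^*(\kappa)^{\otimes n}$, and its norm there is $O(n^{-1/2})$. Finally,
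$$|a|^2w^*w\le K\otimes|a|(1+\ell^2)^{-1/2}\in\mathcal B(H'),$$
so $aw\in\mathcal B(H')$.

(2) Fix $\delta>0$ and $(t,\lambda)$ with $\lambda<\infty$. For nearby $(t',\lambda')$ we have $|\lambda h_t-\lambda'h_{t'}|\le\delta\lambda h_t$. These operators commute, so (5.1) gives a relative bound $\delta$. Continuity at $\lambda=\infty$ holds because $\|w(1-\Pi)\|\le1/\lambda$.

(3) Let $g\in L$ and $k=(gh^{(m)}g^{-1}-h^{(m)})/t$. By (5.1) and (5.2),
$$Q(k)^2\le(M_L/t)^2\,d\Gamma(1)\le(M_L/t)^2\,Q(1+h^{(m)}/t)^2.$$
Hence $\|g\cdot w^{(m)}-w^{(m)}\|\le M_L/t$. Now let $m\to\infty$. ∎

**Proposition 5.2.** *There is an equivariant asymptotic morphism $\alpha^{H'}$ from $\mathcal A(H\oplus H')$ to $\mathcal B(H')$, given on the generators (4.2) by*
$$f(C)\mapsto f(\Delta_{t,1/t}),\qquad e(\xi,\xi')\mapsto\hat e(\xi,\xi')=e_{\mathcal F}(\xi)\otimes1+\varepsilon\otimes e(\xi').$$

*Proof.* We apply Lemma 4.1 to the algebra of bounded functions $[1,\infty)\to M(\mathcal B(H'))$, modulo those tending to zero. The Clifford relation for $\hat e$ holds exactly.

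By continuity, it suffices to check the other relations for $\xi\in\bigcup_iu_iH$. For such $\xi$, each $\xi(z)$ is a finite sum of eigenvectors of $h$, and $\|h_t^2\xi\|$ is bounded in $t$. We compute on the algebraic core in each fibre. All estimates are uniform over $Y(H')$.

Write $\Delta=\Delta_{t,1/t}$, $R=(1+\Delta^2)^{-1}$, $S=\Delta R$ and $\hat e=\hat e(\xi,\xi')$. By (5.1),
$$\Phi:=\{\Delta,\hat e\}=t^{-1}\phi(h_t\xi)+2(x',\xi').$$
This operator commutes with every $\hat e(\eta,\eta')$. Again by (5.1),
$$[\Delta^2,\hat e]=[\Delta,\Phi]=t^{-2}\big(c^*(h_t^2\xi)-c(h_t^2\xi)\big)=O(t^{-2}).$$
Therefore
$$[R,\hat e]=-R[\Delta^2,\hat e]R=O(t^{-2}),$$
$$\{S,\hat e\}=\Phi R-S[\Delta^2,\hat e]R=\Phi R+O(t^{-2}).$$
In particular, $\Phi R$ is uniformly bounded. For a second generator $\hat e_2$ of the same kind,
$$[\Phi R,\hat e_2]=-\Phi R\,[\Delta^2,\hat e_2]\,R=O(t^{-2}).$$
So Lemma 4.1 applies. By Lemma 5.1(1) and (2), the generators are sent to classes of continuous $\mathcal B(H')$-valued functions.

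For equivariance, take a generator together with its displayed lift, pull it back by $s$, and multiply it by a function in $C_c(G)$. The map $\hat e$ is exactly equivariant. By Lemma 5.1(3), the action therefore sends this pair to a pair of the same form, with translated vectors, modulo $C_0([1,\infty),r^*\mathcal B(H'))$.

On compact subsets of $G$, the translated vectors are uniform limits of sums $\sum\chi_i\,r^*\eta_i$, with $\chi_i$ real and $\eta_i\in H\oplus H'$. So the translated pair lies in $r^*E_{\alpha^{H'}}$. ∎

**Proposition 5.3.** *For every proper $G$-space $X$, the class $[p_X^*\alpha^0]$ is invertible.*

*Proof.* The linear inclusions induce homomorphisms
$$\iota_1:\mathcal A(H)\to\mathcal A(H\oplus H'),\quad\iota_2:\mathcal A(H')\to\mathcal A(H\oplus H'),\quad\beta:\mathcal A(0)\to\mathcal A(H).$$
Inspection of the generators gives
$$\alpha^H\circ\iota_1=(\mathrm{id}\otimes\beta)\circ\alpha^0.\tag{5.3}$$

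Next, $\alpha^{H'}\circ\iota_2$ is homotopic to $\mathsf m$. The homotopy, with parameter $\theta\in[0,1]$, is
$$f(C)\mapsto f(\Delta_{t,1/(\theta t)}),\qquad e(\xi')\mapsto\varepsilon\otimes e(\xi').$$
The relations of Lemma 4.1 hold exactly here, by the preceding computation with $\xi=0$. Continuity and equivariance follow from Lemma 5.1 as before.

Now pull back to the proper groupoid $G\ltimes X$, where asymptotic morphisms from nuclear fields have classes. We omit $p_X^*$ from the notation. For $H'=0$ the homotopy gives
$$[\alpha^0]\circ[\beta]=[\mathsf m].$$
For $H'=H$, the maps $\iota_1$ and $\iota_2$ are homotopic by a rotation. So (5.3) gives
$$[\mathrm{id}\otimes\beta]\circ[\alpha^0]=[\alpha^H\iota_1]=[\alpha^H\iota_2]=[\mathsf m].$$
Both corner embeddings are invertible. Hence $[\alpha^0]$ has a right inverse and a left inverse. ∎

## 6. Proof of Theorem B

**(1)** The ideal $I$ is a nuclear field containing $C_0(Y_+)$, and $Y_+$ is proper by Lemma 4.2. Apply Lemma 3.1 to the extension $q:E_{\alpha^0j}\to I$. We get a right inverse $\varsigma\in KK^G(I,E_{\alpha^0j})$. Put
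$$D_0=[\mathsf m]^{-1}\circ[\mathrm{ev}_1]\circ\varsigma\in KK^G(I,C_0(Z\times\mathbb R)).$$
For proper $X$, the class $p_X^*q$ is invertible, so $p_X^*\varsigma$ is its inverse. Therefore
$$p_X^*D_0=[\mathsf m]^{-1}\circ[p_X^*\alpha^0]\circ[p_X^*j].$$
This is invertible by Propositions 4.3 and 5.3. Take $P=C_0(\mathbb R,I)$, and let $D$ be the suspension of $D_0$ followed by Bott periodicity.

**(2)** By (K2) and part (1), $D\otimes Q$ is invertible for every $Q\in\mathcal P$. Since $P$ is proper, (K2) also gives $P\otimes N\cong0$ for every $N\in\mathcal N$.

For any $f\in KK^G(Q,B)$ we have
$$f\circ(D\otimes Q)=(D\otimes B)\circ(P\otimes f).\tag{6.1}$$
Taking $Q\in\mathcal P$ and $B\in\mathcal N$ gives $f=0$.

For any $A$, the algebra $P\otimes A$ is proper. By part (1), the cone $NA$ of $D\otimes A:P\otimes A\to A$ lies in $\mathcal N$. This gives the required triangles.

The subcategory $\mathcal N$ is localising by (K2). If $A$ is left orthogonal to $\mathcal N$, then so is $NA$. Hence $NA=0$ and $A\cong P\otimes A$. So $\mathcal P$ is exactly the left orthogonal complement of $\mathcal N$, and is localising too.

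**(3)** Let $X=\mathcal EG$ and $p=p_X$. Since $p^*(D\otimes A)$ is invertible, it suffices to show that
$$p^*:KK^G(Q,B)\to KK^{G\ltimes X}(p^*Q,p^*B)$$
is bijective for $Q\in\mathcal P$. Make $P$ a $G\ltimes X$-algebra through a classifying map $Y_+\to X$.

If $p^*f=0$, then $P\otimes f=0$ by (K2), and $f=0$ by (6.1). This proves injectivity.

Given $v\in KK^{G\ltimes X}(p^*Q,p^*B)$, let $T(v)\in KK^G(P\otimes Q,P\otimes B)$ be $P\otimes_Xv$ with the $X$-structure forgotten. The two projections $\mathrm{pr}_1,\mathrm{pr}_2:X\times_ZX\to X$ are $G$-homotopic by universality. So $\mathrm{pr}_1^*v=\mathrm{pr}_2^*v$.

Tensor this equality with $\mathrm{pr}_2^*P$ over $X\times_ZX$, and forget the second copy of $X$. The result is
$$p^*P\otimes_Xv=p^*T(v).$$
Hence $f=(D\otimes B)\circ T(v)\circ(D\otimes Q)^{-1}$ satisfies $p^*f=v$, by the analogue of (6.1) over $X$. ∎

### The assembly map

By Theorem B, the assembly map defined by localisation, as in [M], exists for every groupoid. It is
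$$(D\otimes A)_*:K_*\big(G\ltimes_r(P\otimes A)\big)\to K_*(G\ltimes_rA).$$

Part (2) gives $KK_*^G(C_0(X),NA)=0$ for all proper $X$. So $D\otimes A$ induces an isomorphism $K_*^{\rm top}(G;P\otimes A)\cong K_*^{\rm top}(G;A)$. By naturality, the classical assembly map for $A$ is the classical assembly map for the proper algebra $P\otimes A$, followed by the map above. The comparison of the two definitions thus reduces to the Baum–Connes isomorphism for proper coefficients (see [CEM] for groups), which we neither use nor reprove.
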